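# Exact replica symmetry breaking and the decoupling threshold in the two-component $p$-spin spherical model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The two-component $p$-spin spherical model of Ikeda and Ikeda mimics glass-forming mixtures of large and small particles. Its phase diagram has been computed numerically for $p=3$, assuming at most two steps of replica symmetry breaking (2RSB). We study the model without an ansatz, for every $p\ge3$. We prove that the order parameter has at most three atoms at every temperature, composition and coupling ratio $J$. The 2RSB solution is therefore exact, and higher or continuous breaking never occurs. We then prove that a 2RSB phase exists if and only if $J<J^\star$, and we give a formula for $J^\star$. It yields $0.148<J^\star<0.151$ for $p=3$ and $(J^\star)^2\sim e^{-2}/(p\log p)$ for large $p$. Finally, we show that just below $J^\star$ the 2RSB phase is reentrant: on further cooling the system returns to a one-step glass.

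## 1. Introduction

The $p$-spin spherical model (PSM) is a standard mean-field model of the glass transition. Its glass phase has one step of replica symmetry breaking (1RSB) [1,2]. It cannot describe mixtures in which one component freezes while the other stays mobile.

To capture this decoupling, Ikeda and Ikeda [3] introduced a PSM made of strong and weak spins with coupling ratio $J$. They minimized the 2RSB free energy numerically at $p=3$ and found a 2RSB "double" glass for small $J$. A similar picture was later obtained for binary sphere mixtures in high dimension, also within the 2RSB ansatz [4].

Two questions were left open in [3]. First, breaking beyond two steps was not explored, and the ansatz was justified only as $J\to0$, where the model reduces to the randomly pinned PSM [5]. This matters because one-component models with two interaction terms do have phases with continuous breaking [6,7]. Second, the minimization located the onset of decoupling only within $0.1<J^\star<0.2$. The estimate $J^\star\approx0.15$ assumed that the onset coincides with the appearance of a glass-glass point on the glass transition line.

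For one component, the number of steps can be bounded through the sign of $(\xi''^{-1/2})''$, where $\xi$ is the covariance [2,8]. For several components, the free energy formula was proved by Bates and Sohn [9,10] for convex covariances. It was recently extended to all covariances, together with uniqueness of the optimizer [11,12]. These results do not give the number of steps, a problem explicitly left open in [10]. Special families have been solved, such as monomial covariances [13] and balanced models [14], but they do not include the model of [3].

In this work we settle both questions for all $p\ge3$. We use the contact-set description of the optimizer from [2,8], in a two-component form close to the convex formulation of [12]. The new ingredient is a reduction to one variable, followed by a curvature inequality that holds whatever the unknown order parameter is.

Section 2 defines the model. Section 3 proves that two steps suffice, and Section 4 determines the threshold and the reentrance. Sections 5 and 6 contain the discussion and conclusions. Elementary estimates are collected in two appendices.

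## 2. Model

There are $cN$ strong spins (component 1) and $(1-c)N$ weak spins (component 2), each set on its own sphere. We write $\lambda_1=c$ and $\lambda_2=1-c$. Couplings among $p$ strong spins have scale 1, and all other couplings have scale $J$. Throughout, $0<c<1$, $0<J<1$, $T>0$, $p\ge3$ and $d=p-2$.

The Hamiltonian is a centered Gaussian field. For two configurations with overlaps $q=(q_1,q_2)$, the covariance of $H/T$ is $N\xi(q)$, where

$$
\xi(q)=\frac{(1-J^2)(cq_1)^p+J^2\bar q^{\,p}}{2T^2},\qquad \bar q=cq_1+(1-c)q_2 . \tag{1}
$$

For $p=3$ this is the model of [3]. The fields $\xi^i=\lambda_i^{-1}\partial\xi/\partial q_i$ are

$$
\xi^2=B\bar q^{\,p-1},\qquad \xi^1=\xi^2+Aq_1^{p-1},\qquad 
A=\frac{p(1-J^2)c^{p-1}}{2T^2},\quad B=\frac{pJ^2}{2T^2}. \tag{2}
$$

## 3. Free energy calculation

The order parameter is a probability measure $\pi$ on the pair of overlaps. It is called replica symmetric (RS) if it has one atom, and $k$RSB if it consists of $k+1$ atoms. In this section we prove the following.

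**Result 1.** *For all $p,J,c,T$, the optimal $\pi$ consists of at most three atoms, one of them at the origin. Hence the 2RSB ansatz gives the exact free energy.*

### 3.1. Variational formula

The function $\xi$ is convex on $[0,1]^2$. By [10, Corollary 2.3 and Theorem 2.13], the free energy per spin therefore converges almost surely to $F$, where, with normalized measures on the spheres,

$$
-\frac FT=\min_\pi\frac12\Big[\xi(1,1)-\int\xi\,d\pi+\sum_i\lambda_i\int_0^1\Big(\frac1{D_i(t)}-\frac1{1-t}\Big)dt\Big],\qquad 
D_i(t)=\int_t^1\pi(q_i\le t')\,dt' . \tag{3}
$$

The minimum is attained. It runs over measures whose support is a compact, totally ordered subset of $[0,1)^2$. (In [10], $\pi$ is written as the image of a measure on $[0,1]$ under a monotone path.)

Since $\partial_1\partial_2\xi\ge0$, the ordered coupling of two given marginals maximizes $\int\xi\,d\pi$. We may therefore drop the ordering constraint. The functional is then convex in $\pi$ and strictly convex in its marginals. An ordered measure is determined by its marginals, so the minimizer in (3) is unique, as is known in general [12].

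Differentiating in the direction $\delta_q-\pi$ shows that $\pi$ is optimal if and only if it is supported on the maximizers of

$$
G(q)=\xi(q)-\sum_i\lambda_i\varphi_i(q_i),\qquad \varphi_i''=D_i^{-2},\quad \varphi_i(0)=\varphi_i'(0)=0 . \tag{4}
$$

We call these maximizers *contact points*. They are totally ordered, because $\partial_1\partial_2G>0$ away from the origin. They satisfy

$$
\varphi_i'(q_i)=\xi^i(q). \tag{5}
$$

This includes the case $q_i=0$, where $\partial_iG\ge0$. In particular, a non-zero contact point has both coordinates positive.

The smallest point $q^0$ of the support is the origin. Otherwise $D_i$ is constant on $[0,q_i^0]$, so $G(tq^0)=at^p-bt^2$ for $t\le1$, with $a>0$. Stationarity at $t=1$ then gives $G(q^0)=a(1-p/2)<G(0)$, a contradiction. Thus $\max G=0$.

From $D_i\le1-t$ we get $\varphi_i'(t)\ge t/(1-t)$. Hence non-zero contact points stay away from the origin and from the edges $q_i=1$, locally uniformly in $(J,c,T)$.

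### 3.2. The first step

We need the decreasing convex function

$$
f(z)=p\int_0^1\frac{1-t}{1+tz}\,dt-1=p\,\frac{(1+z)\log(1+z)-z}{z^2}-1 . \tag{6}
$$

It falls from $p/2-1$ to $-1$. Its zero $z_*$ satisfies (Appendix B)

$$
z_*>9/5\quad(p=3),\qquad z_*>2d\quad(p\ge4). \tag{7}
$$

In both cases $z_*>z_*^2/(1+z_*)>d$.

Suppose that there is a non-zero contact point, and let $q^{(1)}$ be the smallest one. Put $m_1=\pi(\{0\})>0$. Below $q_i^{(1)}$ we have $D_i(t)=D_i(0)-m_1t$, and so

$$
\varphi_i(t)=m_1^{-2}L\big(m_1t/D_i(0)\big),\qquad L(x)=-\log(1-x)-x .
$$

Define $z_i=m_1q_i^{(1)}/D_i(q^{(1)}_i)$. Equation (5), the condition $G(q^{(1)})=0$ and Euler's identity $p\xi=\sum_i\lambda_iq_i\xi^i$ give, at $q^{(1)}$,

$$
\xi^i=\frac{z_i}{m_1D_i(0)},\qquad \sum_i\lambda_iq_i\xi^i f(z_i)=0 . \tag{8}
$$

Next we show that

$$
\theta:=D_1(0)/D_2(0)\le1 . \tag{9}
$$

In the variable $y=\varphi_i'(t)$ we have $dt/dy=D_i^2$ and, by (5), $d(1/D_i)/dy=\pi(\xi^i\le y)$. Therefore

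$$
1=\int_0^\infty\Big[\frac1{D_i(0)}+\int_0^y\pi(\xi^i\le y')\,dy'\Big]^{-2}dy .
$$

Since $\xi^1\ge\xi^2$, this implies (9).

We also have $D_1(0)\ge m_1$ and $D_2(0)<m_1(1+z_2)/z_2$. Hence (8) gives $z_1>\theta z_2>z_2^2/(1+z_2)$. By the sum rule in (8), either $z_1\ge z_*$ or $z_2>z_*$. In both cases $z_1>d$.

### 3.3. Reduction to one variable

For $q_i\ge q_i^{(1)}$ define

$$
\rho_i=\frac{\varphi_i'D_i^2}{q_i},\qquad n_i=-\frac{q_iD_i'}{D_i},
$$

where $D_i'$ is the right derivative. On $[0,q_i]$ the concave function $D_i$ lies between its chord and its tangent at $q_i$. Integrating $D_i^{-2}$ gives

$$
\frac1{1+n_i}\le\rho_i\le\frac{D_i(q_i)}{D_i(0)}\le\frac1{1+z_i}. \tag{10}
$$

In particular $n_i\ge z_i$ and $(p-1)\rho_1<1$.

The last inequality says that $\varphi_1'(q_1)/q_1^{p-1}$ is increasing. Hence $g(q_1)=\varphi_1'(q_1)-Aq_1^{p-1}$ increases from $h_1=\xi^2(q^{(1)})>0$ to infinity. For $h\ge h_1$ we can therefore define increasing functions $q_1(h)$, $q_2(h)$, $s(h)$ by

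$$
g(q_1)=h,\qquad \varphi_2'(q_2)=h,\qquad Bs^{p-1}=h . \tag{11}
$$

Every non-zero contact point lies on the curve $q(h)$. Consequently both components share one nondecreasing function $m(h)=\pi(q_i\le q_i(h))$, and $n_i=mq_i/D_i$.

With $\gamma=h/\varphi_1'\in(0,1)$, put

$$
\alpha=(p-1)\rho_1(1-\gamma),\qquad \delta=(p-1)\rho_1\gamma,\qquad \varepsilon=1-\alpha=1-(p-1)\rho_1+\delta . \tag{12}
$$

Then $q_1'=D_1^2/\varepsilon$ and $q_2'=D_2^2$. Equivalently,

$$
\frac{d\log q_1}{d\log s}=\frac\delta\varepsilon\le(p-1)\rho_1<1,\qquad \frac{d\log q_2}{d\log s}=(p-1)\rho_2 . \tag{13}
$$

Now define, along the curve,

$$
\Psi(h)=c\Big[hq_1+\frac Apq_1^p-\varphi_1(q_1)\Big]+(1-c)\big[hq_2-\varphi_2(q_2)\big]-\frac{p-1}p\,hs .
$$

With $X=cq_1/s$, $Y=(1-c)q_2/s$ and $w_i=\lambda_iq_i'/s'$, its derivatives are

$$
\Psi'=s\,(X+Y-1),\qquad \Psi''=s'\,(w_1+w_2-1). \tag{14}
$$

We will use two properties of $\Psi$.

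**(a)** Young's inequality gives $\Psi(h)\le G(q(h))$. Equality holds exactly when $\Psi'(h)=0$, and then $q(h)$ is a stationary point of $G$.

**(b)** For every $q\ge q^{(1)}$ we have $G(q)\le\Psi(B\bar q^{\,p-1})$. Indeed, $q_i(h)$ maximizes the $i$th bracket over $q_i\ge q_i^{(1)}$.

Thus $\Psi\le0$, and $\Psi=\Psi'=0$ at contact points. By (13), $X$ is strictly decreasing. So $X<1$ and

$$
w_1=X\delta/\varepsilon<\delta/\varepsilon<1 . \tag{15}
$$

If $z_2\ge d$, then $Y$ is nonincreasing by (10) and (13), and there is no further contact point. Together with (8), this shows that **a second non-zero contact point requires**

$$
z_2<d,\qquad z_1>z_* . \tag{16}
$$

Assume (16). As functions of $h$, $(1/D_1)'=m/\varepsilon\ge m=(1/D_2)'$. Evaluating at $h_1$ and using (9), we obtain

$$
\frac1{D_1}-\frac1{D_2}\ge\frac{z_*-d}{D_2(0)}>0\qquad(h\ge h_1). \tag{17}
$$

Moreover $dD_i=-m\,dq_i$ gives

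$$
\frac{D_i(1+n_i)}m=q_i+\frac{D_i}m=1+\int_{(h,\infty)}D_i\,d(-1/m).
$$

Since $D_1\le D_2$, it follows that

$$
r:=\frac{D_1}{D_2}\le\frac{1+n_2}{1+n_1}. \tag{18}
$$

### 3.4. Absence of a third step

Consider $E=w_2/(1-w_1)$. By (14) and (15), $E-1$ has the sign of $\Psi''$. We show that, under (16), $E$ has no local minimum on $(h_1,\infty)$.

Write $\nu=d/(d+1)=-hs''/s'$, $n=n_1$ and $\omega=w_1$. Define $u$ and $v$ by $\nu u=-hq_1''/q_1'$ and $\nu v=-hq_2''/q_2'$. At constant $m$,

$$
g'=\frac{\varepsilon}{D_1^2},\qquad g''=\frac{2n-d\alpha}{q_1D_1^2},\qquad g'''=\frac{6n^2-d(d-1)\alpha}{q_1^2D_1^2}.
$$

Differentiating (11) therefore gives

$$
u=\frac{\delta\,(2n-d\alpha)}{d\,\varepsilon^2},\qquad v=\frac{2hmD_2}{\nu},\qquad 
\frac{h^2q_1'''}{q_1'}=k\nu^2u^2,\qquad \frac{h^2q_2'''}{q_2'}=\frac32\nu^2v^2, \tag{19}
$$

where

$$
k=3-\varepsilon\,\frac{6n^2-d(d-1)\alpha}{(2n-d\alpha)^2}\le\frac32(1+\alpha). \tag{20}
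$$

The bound holds because $n>d$ makes the fraction at least $3/2$.

The formulas for $u$ and $v$ hold for any $m(h)$, with one-sided derivatives. They give

$$
h(\log E)'=\frac{\nu Z}{1-\omega},\qquad Z=1-\omega u-(1-\omega)v .
$$

At constant $m$ we have

$$
h\omega'=\nu\omega(1-u),\qquad hu'=u+\nu(1-k)u^2,\qquad hv'=v-\tfrac12\nu v^2 .
$$

Hence, at a point where $Z=0$,

$$
hZ'=\nu\Big(Q-2-\frac1d\Big),\qquad Q=k\,\omega u^2+\frac32(1-\omega)v^2 . \tag{21}
$$

Appendix A proves the central inequality

$$
Z=0\quad\Longrightarrow\quad Q<2+\frac1d . \tag{22}
$$

The variation of $m$ only helps. Indeed, $Z$ is a smooth function of $h,q_i,D_i$ and $m$, and it is decreasing in $m$. So $Z$ can only jump downward, and at a local minimum $h^\circ$ of $E$ we must have $Z(h^\circ)=0$. For $h>h^\circ$, $Z(h)$ is at most the same expression with $m(h)$ replaced by $m(h^\circ)$. That expression has a negative right derivative at $h^\circ$, by (21) and (22). Thus $E$ decreases strictly to the right of $h^\circ$, a contradiction.

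Suppose now that there are three non-zero contact points, at $h_1<h_2<h_3$. Then (16) holds. By Rolle's theorem, $E=1$ at a point of $(h_1,h_2)$ and at a point of $(h_2,h_3)$. Also $E(h_2)\le1$, because $h_2$ maximizes $\Psi$. So $E$ has a local minimum between those two points, which is impossible.

There are therefore at most two non-zero contact points. This proves Result 1.

## 4. Phase diagrams and thermodynamic quantities

### 4.1. The glass transition line

For $\pi=\delta_0$ we have $\varphi_i=L$. By (4), the system is RS exactly when $T\ge T_K(c)$, where

$$
T_K(c)^2=\max_{q\ne0}\frac{(1-J^2)(cq_1)^p+J^2\bar q^{\,p}}{2\,[\,cL(q_1)+(1-c)L(q_2)\,]} . \tag{23}
$$

The minimizer of (3) is unique and its support stays locally in a fixed compact set. Hence $\pi$ depends weakly continuously on $(J,c,T)$. Three consequences follow.

- Limits of non-zero contact points are non-zero contact points.
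- By Result 1, the set of parameters where $\pi$ is 2RSB is open.
- The energy per spin, $-T[\xi(1,1)-\int\xi\,d\pi]$, is continuous. No transition has a latent heat.

### 4.2. The decoupling threshold

Let $\mathcal U$ be the set of pairs with $z_1>z_*$, $0<z_2<d$ and

$$
\frac{(1+z_2)f(z_2)}{d-z_2}\le|f(z_1)|\Big(\frac{z_1}{z_2}+\frac{p-1}{z_1-d}\Big). \tag{24}
$$

Define

$$
\Lambda(z_1,z_2)=\Big(\frac{z_1}{z_2}-1\Big)\Big(1+\frac{z_1|f(z_1)|}{z_2f(z_2)}\Big)^{p-1},\qquad 
J^\star=\Big(1+\inf_{\mathcal U}\Lambda\Big)^{-1/2}. \tag{25}
$$

The set $\mathcal U$ is non-empty and $\Lambda>z_*/d-1>0$ on it, so $0<J^\star<1$. We call $(c,T_K(c))$ a *glass-glass point* if $G$ has two non-zero contact points there.

**Result 2.** *If $J\ge J^\star$, then $\pi$ is 1RSB for all $c$ and all $T<T_K(c)$. For $J>J^\star$ there is no glass-glass point. If $J<J^\star$, then $\pi$ is 2RSB on a non-empty open set of $(c,T)$, whose closure contains a glass-glass point.*

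Appendix B shows that $0.148<J^\star<0.151$ for $p=3$, and that $(J^\star)^2\sim e^{-2}/(p\log p)$ as $p\to\infty$.

#### 4.2.1. A reference potential

For $0<\theta\le1$, consider

$$
G_\theta(q)=\xi(q)-cL(q_1/\theta)-(1-c)L(q_2).
$$

This is (4) with $D_1=\theta-t$, $D_2=1-t$ and $m\equiv1$. We call a non-zero stationary point with $G_\theta=0$ a *root*.

At a root put $X=cq_1/\bar q$, $Y=1-X$, $z_1=q_1/(\theta-q_1)$ and $z_2=q_2/(1-q_2)$. Equations (2) and (8) become

$$
\gamma=\frac{\theta z_2}{z_1}=\frac{J^2}{J^2+(1-J^2)X^{p-1}},\qquad \frac X\gamma f(z_1)+Yf(z_2)=0 . \tag{26}
$$

Fix $J$ and $\theta$. Since $f$ is strictly decreasing, each $X\in(0,1)$ determines $z_1$ and $z_2$ uniquely and smoothly. It also determines $T$, through $\xi^2=z_2$, and $c$, through

$$
\frac c{1-c}=C(X):=\frac{X}{\theta Y}\,\frac{z_2(1+z_1)}{z_1(1+z_2)} . \tag{27}
$$

The condition $z_1>z_*$ is equivalent to $\gamma<\theta$. It defines an interval of $X$ ending at 1, which we call the *strong branch*. For $\theta=1$ this is all of $(0,1)$.

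The construction of $\Psi$, properties (a) and (b), and (13)–(15) used only the concavity of $D_i$ and $z_1>d$. They therefore apply to $G_\theta$, starting from any root on the strong branch. Let $W$ be the value of $w_1+w_2$ at that root. With $\rho_i=1/(1+z_i)$ and $b_i=(p-1)\rho_i-1$, equation (13) gives

$$
\varepsilon(1-W)=-b_1X-\varepsilon b_2Y,\qquad \varepsilon=\gamma-(1-\gamma)b_1 . \tag{28}
$$

We claim that **$C'$ has the sign of $1-W$** on the strong branch. Let a dot denote $d/d\log(X/Y)$, and put

$$
\mu=\frac X{\gamma Y},\qquad \eta=-\frac{\dot\gamma}\gamma=(p-1)(1-\gamma)Y,\qquad l_i=\frac{\dot z_i}{z_i}.
$$

From (6), $a_i:=-z_if'(z_i)=(1+\rho_i)f(z_i)-b_i>0$. Differentiating (26) and (27) gives

$$
l_1=l_2+\eta,\qquad \mu f(z_1)(1+\eta)=\mu a_1l_1+a_2l_2,\qquad \dot C/C=1+\rho_2l_2-\rho_1l_1 .
$$

Eliminating $l_i$ and using $f(z_2)=-\mu f(z_1)$, we find

$$
(\mu a_1+a_2)\frac{\dot C}C=-\mu b_1(1-\rho_2\eta)-b_2(1-\rho_1\eta)=\frac{X+\gamma Y}{\gamma Y}\,\varepsilon(1-W),
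$$

which proves the claim.

By (26) and (28), $W\ge1$ holds exactly when $z_2<d$ and

$$
\frac{(1+z_2)f(z_2)}{d-z_2}\le|f(z_1)|\Big(\frac1\gamma+\frac{p-1}{z_1-d}\Big). \tag{29}
$$

The left side is increasing on $(0,d)$. To see this, note from (6) that $P(z)=(1+z)f(z)$ is concave. Hence $P'(z)(d-z)+P(z)\ge P(d)>0$.

So if $W\ge1$, inequality (29) remains true when $z_2$ is replaced by $\theta z_2=\gamma z_1$ at fixed $\gamma$. This means $(z_1,\theta z_2)\in\mathcal U$. Since $f(\theta z_2)\ge f(z_2)$, equation (26) gives

$$
(J^\star)^{-2}-1\le\Lambda(z_1,\theta z_2)\le\Big(\frac1\gamma-1\Big)\Big(1+\frac{|f(z_1)|}{\gamma f(z_2)}\Big)^{p-1}=J^{-2}-1 . \tag{30}
$$

Thus **a root with $W\ge1$ on the strong branch requires $J\le J^\star$.**

#### 4.2.2. The case $J\ge J^\star$

Suppose that the true potential $G$ has two non-zero contact points $q^{(1)}<q^{(2)}$. We show that, for the value of $\theta$ in (9), the strong branch contains a root with $W\ge1$.

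Replace $D_i$ by its upper bound $D_i(0)-m_1t$. This leaves $G$ unchanged below $q^{(1)}$ and can only increase it elsewhere. Now rescale $q$ by $m_1/D_2(0)$ and multiply by $m_1^2$. By homogeneity the result is $G_\theta$, with the same $J$ and $c$ and another temperature. By (16), $q^{(1)}$ becomes a root on the strong branch. Applying (b) to $q^{(2)}$, we see that this root belongs to

$$
S=\{X\text{ on the strong branch}:\ \Psi(h)\ge0\text{ for some }h>h_1\}.
$$

Assume that $W<1$ on the whole strong branch. Then $C$ is strictly increasing there.

The set $S$ is closed in the branch. Indeed, $\Psi''(h_1)<0$ keeps the relevant $h$ away from $h_1$, and $\Psi'\le1-s$ keeps it bounded, both locally uniformly in $X$.

The set $S$ is also open. If $\Psi(h)>0$ for some $h$, this follows from continuity. Otherwise $\Psi$ has a maximum equal to zero at some $h>h_1$. By (a), $q(h)$ is then a second root with the same $c$, a larger $z_1$ and a smaller $X$. This contradicts the monotonicity of $C$.

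Hence $S$ is the whole branch. But for all $h\ge h_1$,

$$
w_1\le\frac{p-1}{1+z_*}<1,\qquad w_2\le\frac{(p-1)(1-c)}{s(h_1)}=(p-1)\,Y\,\frac{1+z_2}{z_2},
$$

where $Y$ is taken at the root and $z_2=\gamma z_1/\theta\ge J^2z_*$. For $X$ close to 1, $\Psi$ is therefore strictly concave, and $X\notin S$. This contradiction shows that $W\ge1$ somewhere on the branch.

By (30), two non-zero contact points require $J\le J^\star$. The 2RSB set is open in $(J,c,T)$, so it contains no point with $J=J^\star$ either. This proves the first two assertions of Result 2.

#### 4.2.3. The case $J<J^\star$

Choose a point of $\mathcal U$ with $\Lambda<J^{-2}-1$, and decrease $z_2$. Inequality (24) becomes strict, and $\Lambda\to\infty$ as $z_2\to0$. Hence, for this $J$ and $\theta=1$, there is a root with $W>1$. By (a), it is not a maximizer of $G_1$.

On the line $T_K(c)$ we have $G=G_1$, so the non-zero contact points are roots. They cannot be selected continuously in $c$. Indeed, a continuous selection $X(c)$ would be injective and satisfy $C(X(c))=c/(1-c)$. Since $C$ is continuous and positive on $(0,1)$, its range would be all of $(0,1)$. It would then include the root with $W>1$.

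Suppose that no glass-glass point lies in the closure of the 2RSB set. Then $\pi$ is 1RSB in a small connected neighborhood below each glass-glass point. Its non-zero atom varies continuously in this neighborhood and stays close to the set of two contact points. It therefore converges to one of them. Select that point at each glass-glass point, and the unique non-zero contact point at every other $c$.

In both cases the selected point is the limit of the non-zero atoms from below. So the selection is continuous, which is impossible. This completes the proof of Result 2.

### 4.3. Reentrance

**Result 3.** *There is a constant $K$, depending only on $p$, such that every 2RSB state satisfies*

$$
1-K(J^\star-J)\le T/T_K(c)<1 .
$$

*Hence, for $J$ slightly below $J^\star$, every cooling path at fixed $c$ that enters the 2RSB phase returns to the 1RSB phase.*

It suffices to treat $J$ close to $J^\star$. The constant $K$ may change from line to line.

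First, $D_i\ge m_1(1-t)$ gives $\varphi_i\le L/m_1^2$. Together with $G\le0$ and (23), this yields $T\ge m_1T_K$. We therefore only need to bound $1-m_1$.

Consider the root with $W\ge1$ found in Section 4.2.2. It has $J^2z_*\le z_2<d$, so

$$
f(\theta z_2)/f(z_2)\ge1+(1-\theta)/K .
$$

By (28) it also has $X/Y\le\varepsilon b_2/|b_1|\le K$. The middle inequality in (30) therefore improves by a factor $1-(1-\theta)/K$. This gives

$$
1-\theta\le K(J^\star-J). \tag{31}
$$

Now let the atoms of $\pi$ have weights $m_1$, $m_2-m_1$ and $1-m_2$, and let $\Delta=D_2-D_1$ along the curve $q(h)$. From the piecewise linear form of $D_i$,

$$
(1-\theta)D_2(0)=\Big(1-\frac{m_1}{m_2}\Big)\Delta(h_1)+\Big(\frac{m_1}{m_2}-m_1\Big)\Delta(h_2). \tag{32}
$$

By (17), $\Delta\ge D_2(0)/K$ wherever $D_2/D_2(0)$ is bounded below. At $h_1$ this ratio is $1/(1+z_2)>1/(1+d)$. So (31) and (32) give $m_2\le2m_1$ for $J$ close to $J^\star$.

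At $h_2$, equation (8) gives

$$
\frac{D_2(0)}{D_2(q_2^{(2)})}\le1+d+d\,\frac{m_2h_2}{m_1h_1},\qquad \frac{h_2}{h_1}\le\big(cq_1^{(1)}\big)^{-(p-1)} .
$$

Here $q_1^{(1)}\ge z_*/(1+z_*)$, because $D_1(0)\ge m_1$. The fraction $c$ is also bounded below. Indeed, at the first contact point $\gamma\le d/z_*$, so (26) bounds $X$ below, and (27) then applies with $z_2\ge J^2z_*$.

Thus $\Delta(h_2)\ge D_2(0)/K$ as well, and (32) gives $1-m_1\le K(1-\theta)$. With (31), this proves Result 3.

## 5. Discussion

### 5.1. Connection to the randomly pinned PSM

If the strong spins are rigid, as in the pinned model [5], then $\omega=0$. Inequality (22) reduces to $3/2<2+1/d$, which is the one-component sign condition of [2,8].

For $J>0$ the strong spins respond to the weak ones. This adds the term $k\omega u^2$ to $Q$, which favors further breaking. The bound $z_1>z_*$ keeps the strong spins stiff, and (18) limits their response relative to the weak spins. Appendix A shows that these two facts suffice.

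### 5.2. Connection to the numerical phase diagram

Result 1 shows that the functional minimized in [3] is the exact one for every $J$. Result 2 proves the assumption behind the estimate $J^\star\approx0.15$: the 2RSB phase and the glass-glass point have the same threshold.

Reference [3] reports a jump of the overlaps across the boundary $T_X$ between a 1RSB glass and the 2RSB glass. By Section 4.1, such a jump can only be an atom that appears or disappears with vanishing weight. The reentrance of Result 3 was not reported in [3].

Our results concern the free energy and its optimizer. They do not address the dynamical transition lines. We have not proved that the glass-glass point is unique or that the 2RSB region is connected.

## 6. Conclusions

For every $p\ge3$, the two-component PSM is RS, 1RSB or 2RSB at all couplings, compositions and temperatures. The RS boundary is (23). The 2RSB phase exists exactly when $J$ is below the threshold (25), and it shrinks onto the glass transition line as the threshold is approached.

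It remains open whether a hierarchy of more components always needs at most one step per component. It is also open whether the 2RSB ansatz is exact for the sphere mixtures of [4].

## Appendix A. Proof of the curvature inequality

We prove (22). We are given $\omega u+(1-\omega)v=1$. By (10) and (16), $n>z_*$ and $\rho_1<1/(1+z_*)$.

### A.1. The case $u\le1$

By (15) and (19),

$$
\omega\le\frac\delta\varepsilon=\frac{d\,u\,\varepsilon}{2n-d\alpha}\le\frac d{2n}.
$$

So $\omega<1/4$ for $p\ge4$, and $\omega<5/18$ for $p=3$. Since $k\le3$,

$$
Q\le3\omega u^2+\frac32\,\frac{(1-\omega u)^2}{1-\omega}.
$$

The right side is convex in $u$. At $u=0$ and $u=1$ it equals $3/[2(1-\omega)]$ and $3(1+\omega)/2$. Both values are below 2 for $p\ge4$, and below 3 for $p=3$.

### A.2. The case $u>1$, $p\ge4$

Now $v<1$. We have $\nu v/2=\rho_2n_2\ge n_2/(1+n_2)$ and $\delta=(p-1)hD_1^2/q_1$. Hence (18) and (19) give, for every $p\ge3$,

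$$
r\le\frac1{(1+n)(1-\nu v/2)},\qquad \delta=\frac{d\,rv}{2n},\qquad u\le\frac r{\varepsilon^2}. \tag{A1}
$$

For $p\ge4$, the bound (7) implies

$$
n>2d,\qquad \varepsilon-\delta>\frac d{2d+1},\qquad k\le\frac{12}5,\qquad r<\frac{2(d+1)}{(d+2)(2d+1)} .
$$

Therefore

$$
u\le\frac{2(d+1)(2d+1)}{d^2(d+2)},\qquad \frac\delta{\varepsilon-\delta}\le\frac{d+1}{2d(d+2)}\le\frac3{16},
$$

and so $\omega\le3/19$. Since $(1-\omega)v^2\le1-\omega u$, we have

$$
Q\le\frac32+\omega u\Big(\frac{12}5u-\frac32\Big).
$$

For $d=2$ we have $u\le15/8$, so $Q\le3/2+135/152<5/2$. For $d\ge3$ we have $u<5/4$, so $Q<3/2+45/152<2$.

### A.3. The case $u>1$, $p=3$

Here $n>9/5$, $\varepsilon>2/7+\delta$ and $\alpha<5/7$. With $j=v/(4-v)$, (A1) gives $n(n+1)\delta\le2j$.

Since $n(n+1)\ge6n-25/4$, it follows that $(2n-1)\delta\le2j/3+13\delta/12$. We insert this into $u=\delta(2n-1+\varepsilon)/\varepsilon^2$, use $\delta\le\varepsilon-2/7$, and maximize over $\varepsilon$:

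$$
u\le1+\frac{67}{84\,\varepsilon}-\frac{13-28j}{42\,\varepsilon^2}\le U(v):=1+\frac{6.7\,(4-v)}{52-41v}.
$$

The function $U$ is increasing and convex on $[0,1]$.

Suppose that $v\le0.7$. Then $u<1.95$ and

$$
\frac\omega{1-\omega}\le\frac\delta{\varepsilon-\delta}\le\frac{7j}{n(n+1)}\le\frac{49}{33\times5.04}<0.3 .
$$

This gives $1-v=(u-1)\omega/(1-\omega)<0.285$, a contradiction. So $v>0.7$.

The inequality $U(v)\le17v/6$ holds at $v=0.7$ and at $v=1$. By convexity it holds in between, so $1<u\le17v/6$.

Finally we use (20), $\omega=(1-v)/(u-v)$ and $\omega u^2+(1-\omega)v^2=1+(u-1)(1-v)$ to obtain

$$
\frac23Q-1\le(1-v)\Big[u-1+\frac57\,\frac{u^2}{u-v}\Big].
$$

The right side is convex in $u$. At $u=1$ it equals $5/7$. At $u=17v/6$ it is at most $(1-v)(6v-1)\le0.96$. Hence $Q<3$, which completes the proof of (22).

## Appendix B. Bounds on $z_*$ and $J^\star$

### B.1. Proof of (7)

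For $p=3$, $f(9/5)>0.002$. For $p\ge4$ put $z=2d\ge4$. Then $f(z)>0$ is equivalent to

$$
\log(1+z)-3+\frac1{3(1+z)}+\frac{32}{3(z+4)}>0 .
$$

At $z=4$ this reads $\log5>1.6$, which is true. For $z\ge4$, the derivative of the left side multiplied by $1+z$ is at least $1-1/15-5/6>0$.

### B.2. The threshold for $p=3$

Inequality (24) is equivalent to

$$
\frac{z_1|f(z_1)|}{z_2f(z_2)}\ge\frac{1+z_2}{d-z_2}\Big(1+\frac{(p-1)z_2}{z_1(z_1-d)}\Big)^{-1}. \tag{B1}
$$

For $p=3$ we have $2f(0.32)=0.72308\ldots$ and $2f(2.372)=-0.15865\ldots$. These values show that $(2.372,\,0.32)\in\mathcal U$, with $\Lambda<44.3$. Hence $J^\star>0.148$.

For the upper bound, the tangents to the convex function $f$ at the same two points give

$$
2f(z)\ge0.9636-0.7518z,\qquad -2f(z)\le0.2564z-0.4494 .
$$

Let $(z_1,t)\in\mathcal U$, and suppose that $z_1\le1.72+2t$. Then $t>0.04$. Insert the tangent bounds into (24). The right side is then increasing in $z_1$, so

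$$
\frac{(1+t)(0.9636-0.7518t)}{1-t}-(0.5128t-0.00839)\Big(2+\frac{1.72}t+\frac1{0.36+t}\Big)\le0 .
$$

Partial fractions show that the left side is convex on $(0,1)$. At $t=0.32$ its value exceeds $0.026$ and its slope lies in $(0,0.085)$. It is therefore positive for $t>0.04$, a contradiction.

Thus $z_1>1.72+2t$ on $\mathcal U$. Consequently

$$
\frac{2t}{z_1(z_1-1)}\le\big(\sqrt{1.72}+\sqrt{0.72}\big)^{-2}<0.2144 ,
$$

and (B1) gives

$$
\Lambda\ge\Big(1+\frac{1.72}t\Big)\Big(1+\frac{1+t}{1.2144\,(1-t)}\Big)^2 .
$$

The right side is log-convex. At $t=0.313$ its value exceeds $43.02$ and its logarithmic derivative lies in $(0,0.0086)$. Hence $\Lambda>42.9$ on $\mathcal U$, and $J^\star<0.151$.

### B.3. The threshold for large $p$

From (6), $z_*\sim p\log p$. By (B1), uniformly on $\mathcal U$,

$$
\Lambda\ge(1-o(1))\,\frac{z_*}{z_2}\Big(1+(1-o(1))\frac{1+z_2}p\Big)^{p-1}.
$$

Minimizing over $z_2>0$ gives $\inf_{\mathcal U}\Lambda\ge(1-o(1))\,e^2z_*$.

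Conversely, take $z_2=1$ and choose $z_1>z_*$ with equality in (24). Then $|f(z_1)|\le2f(1)/[(d-1)z_*]\to0$, so (6) gives $z_1\sim z_*$. Equality in (B1) gives $\Lambda\sim e^2z_*$. Hence $(J^\star)^2\sim e^{-2}/(p\log p)$.
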